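\documentclass[twocolumn,aps,pra,letterpaper,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\begin{document}

\title{Trap-Independent Signatures of Space-Time Curvature in Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a trapped Bose-Einstein condensate can in principle measure the curvature of a static space-time, of any strength, without knowledge of the potential that holds it. The Klein-Gordon equation is exactly a generalized Gross-Pitaevskii equation on the optical metric. It follows that the correction of order $gz/c^2$ proposed by Matos and Gomez can be imitated in flat space-time by changing the trap. We find a signature that no trap can imitate. In the Thomas-Fermi limit, three sum rules give the sectional curvatures of the optical metric, and with them the Weyl tensor, from the rates at which nine collective frequencies change with the chemical potential. All anharmonic terms of the trap drop out except the cubic ones. Their effect is bounded by a fourth measurable quantity, which vanishes if and only if they do. On Earth the signal is far below present sensitivity.
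\end{abstract}

\maketitle

In a small laboratory it is difficult to tell gravity apart from other forces. Atom interferometers have resolved the tidal field across a freely falling wave function \cite{Asenbaum}, and optical clocks have resolved the redshift across one millimeter \cite{Bothwell}. The motion of trapped atoms is harder to interpret. There gravity acts together with a much stronger confining force, and an effect attributed to space-time could be an imperfection of the trap.

In the Gross-Pitaevskii (GP) description of a Bose-Einstein condensate (BEC), gravity is normally added by hand as one more potential. Matos and Gomez \cite{MG} compared this procedure with the Klein-Gordon equation in a weak gravitational field. They found a difference of relative order $gz/c^2$ and proposed it as a signature of curvature. The GP and hydrodynamic forms of the Klein-Gordon equation were later written for general metrics \cite{CM,MABC}. Systematic curvature and post-Newtonian corrections are now known for single particles \cite{Parker,SG,EK}, atom interferometers \cite{Werner} and atoms in optical tweezers \cite{Zou}. Tidal effects have been computed for the phonons of a trapped BEC \cite{Bravo} and for self-gravitating condensates \cite{Maeda}.

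In these works the confining potential, when there is one, is taken as given. Known inverse results need similar input. The clock compass finds the Riemann tensor from clocks with known positions and velocities \cite{Compass}, and the low-lying levels of a particle determine a symmetric potential well when the metric is known \cite{GU}. For a BEC this is a serious restriction, because the anharmonicity of the trap also shifts the collective modes \cite{Martikainen,Li}, and it does so at the same order in the size of the cloud as the curvature of space.

In this work both the metric and the trap are unknown. We obtain the curvature from frequencies and atom numbers alone, with no measurement of length and no weak-field expansion. The main result is the formula in Eq.~\ref{eq:Khat} together with the error bound in Eq.~\ref{eq:main}. It also settles, for static fields, when the covariant and the by-hand descriptions can be distinguished.

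\section{Klein--Gordon in a static gravitational field}

We use the model of Ref.~\cite{MG}, with potentials written per unit mass,
\begin{equation}
D^\mu D_\mu\Phi=\frac{m^2}{\hbar^2}\left(c^2+2U+2\lambda|\Phi|^2\right)\Phi .
\label{eq:KG}
\end{equation}
Here $D_\mu=\nabla_\mu+ieA_\mu/\hbar c$, $U$ is a static external potential and $\lambda>0$ is a constant. Any static metric can be written as
\begin{equation}
ds^2=\alpha^2\left(-c^2dt^2+h_{ij}dx^idx^j\right),
\end{equation}
where $h$ is the optical metric. We take $\alpha>0$, $h$ and $U$ to be smooth.

The first step is the standard conformal transformation to the optical metric \cite{DK}, applied to the ideal Bose gas in Ref.~\cite{Akant}. With $\chi=\alpha\Phi$, the left side of Eq.~\ref{eq:KG} equals
\[
\alpha^{-3}\left(-c^{-2}D_t^2+h^{ij}D_iD_j-\alpha^{-1}\Delta_h\alpha\right)\chi ,
\]
where spatial derivatives now refer to $h$. The nonlinear term carries the same factor $\alpha^{-3}$. Setting $\chi=\Psi e^{-imc^2t/\hbar}$ we get, with no approximation,
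\begin{align}
i\hbar D_t\Psi-\frac{\hbar^2}{2mc^2}D_t^2\Psi
={}&-\frac{\hbar^2}{2m}h^{ij}D_iD_j\Psi\nonumber\\
&+m\left(V+\lambda|\Psi|^2\right)\Psi ,
\label{eq:GP}
\end{align}
with
\begin{equation}
V=\frac{c^2}{2}(\alpha^2-1)+\alpha^2U+\frac{\hbar^2}{2m^2}\frac{\Delta_h\alpha}{\alpha}.
\label{eq:V}
\end{equation}

Equation \ref{eq:GP} is the generalized GP equation to all orders in the gravitational field. If $U$ is unknown then $V$ is an arbitrary function, and gravity can be recognized only through $h$. We call a \emph{by-hand model} any instance of Eq.~\ref{eq:GP} with $h_{ij}=\delta_{ij}$, that is, a condensate in Minkowski space-time with some external potential.

Consider the case of Ref.~\cite{MG}, where $\alpha^2=1+2gz/c^2$ and $h_{ij}=(1-4gz/c^2)\delta_{ij}$ to first order. In the coordinates
\begin{equation}
{\bf x}'=\left(1-\frac{2gz}{c^2}\right){\bf x}+\frac{g|{\bf x}|^2}{c^2}\,\hat{\bf z}
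\end{equation}
we have $h=|d{\bf x}'|^2+O(g^2)$. To first order this is a by-hand model, including the interaction and the electromagnetic coupling. The term $gz/c^2$ is therefore observable only against an independent calibration. More generally, $h_{ij}=\delta_{ij}+O(|x|^2)$ in normal coordinates, so a signature that is independent of the trap must be at least of second order in the size of the cloud. We will find one at that order.

From now on $e=0$. The Madelung transformation $\chi=\sqrt n\,e^{imS/\hbar}$ gives
\begin{align}
c^{-2}\partial_t(n\dot S)&={\rm div}_h(n\nabla S),\label{eq:cont}\\
c^{-2}\dot S^2-|\nabla S|_h^2&=c^2+2V+2\lambda n .\label{eq:HJ}
\end{align}
In Eq.~\ref{eq:HJ} we have dropped the quantum pressure term, which is proportional to $\hbar^2$. This is the usual Thomas-Fermi limit \cite{Stringari,Fagnocchi}, and it is the only approximation that we make to Eq.~\ref{eq:KG}.

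Let the cloud sit at a nondegenerate minimum of $V$ with positive rest energy. We scale $t$ so that $\alpha=1$ at this point, and move a constant from $U$ into the mass term so that $V=0$ there. The equilibrium state has $S=-Et$ and $\lambda n=\mu-V$ in the region $V<\mu$, where $E^2=c^4+2\mu c^2$. Thus the chemical potential $\mu$ is fixed by the ratio of the phase frequency $mE/\hbar$ to its value for a vanishing cloud.

For a perturbation $\delta S=\theta$, Eq.~\ref{eq:HJ} gives $\lambda\,\delta n=-E\dot\theta/c^2$. Inserting this in Eq.~\ref{eq:cont}, a mode of frequency $\omega$ obeys
\begin{equation}
L\theta\equiv-\frac{{\rm div}_h[(\mu-V)\nabla\theta]}{1+(3\mu-V)/c^2}=\omega^2\theta .
\label{eq:modes}
\end{equation}
The conserved number of atoms is
\begin{equation}
N\propto\sqrt{1+2\mu/c^2}\int(\mu-V)\sqrt h\,d^3x .
\label{eq:N}
\end{equation}
We take $L$ to be the self-adjoint operator defined by the form $\int(\mu-V)|\nabla\theta|_h^2\sqrt h\,d^3x$ on functions smooth up to the edge of the cloud, with the denominator of Eq.~\ref{eq:modes} as the weight in the norm. Our results for the condensate are exact consequences of Eqs.~\ref{eq:modes} and \ref{eq:N}.

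\section{Collective modes in an unknown trap}

We use normal coordinates of $h$ at the minimum, along the principal axes of $V$. Then
\begin{align}
V&=V_2+V_3+V_4+\dots,\qquad V_2=\tfrac12\textstyle\sum_i w_ix_i^2,\nonumber\\
h^{ij}&=\delta^{ij}+\gamma^{ij}+\dots,\qquad \gamma^{ij}=\tfrac13R_{ikjl}x^kx^l,\nonumber\\
\sqrt h&=1-\tfrac16R_{kl}x^kx^l+\dots,
\end{align}
where $V_n$ is homogeneous of degree $n$. The $w_i$ are the squared trap frequencies, and they already contain the Newtonian tidal field. We want the sectional curvatures $K_{ij}=R_{ijij}$ of $h$.

Put $\mu=\epsilon^2/2$, rescale $x\to\epsilon x$ and define $\rho=\frac12-V_2$. Then $L=L_0+\epsilon L_1+\epsilon^2L_2+\dots$, where, with flat derivatives,
\begin{align}
L_0&=-\nabla\cdot\rho\nabla,\qquad L_1=\nabla\cdot V_3\nabla,\nonumber\\
L_2&=\nabla\cdot V_4\nabla+L_R-c^{-2}(1+\rho)L_0,\label{eq:L2}\\
L_R&=-\rho\left(\gamma^{ij}\partial_i\partial_j-\tfrac23R_{jk}x^k\partial_j\right)
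+\gamma^{ij}(\partial_iV_2)\partial_j .\nonumber
\end{align}
In the variables $u_i=\sqrt{w_i}\,x_i$ the unperturbed cloud is the unit ball. We write $\langle\cdot\rangle$ for the average over it. All the integrals that we need follow from
\begin{equation}
\Big\langle\prod_iu_i^{2n_i}\Big\rangle=\frac{3\prod_i(2n_i-1)!!}{(2n_1+2n_2+2n_3+3)!!}.
\label{eq:moments}
\end{equation}

The modes of $L_0$ are well known \cite{Stringari,CG,GOS}. This operator is symmetric and does not raise the degree of a polynomial. It therefore preserves the space $P_d$ of polynomials of degree $d$ that are orthogonal to all lower degrees, and it has a complete set of polynomial eigenfunctions. For an isotropic trap the eigenvalues on $P_d$ are $w[d(d+3)-\ell(\ell+1)]/2$, with $\ell=d,d-2,\dots$. In general the quadratic form of $L_0$ is $\sum_iw_i\langle\rho(\partial f/\partial u_i)^2\rangle$, so the eigenvalues $\Lambda$ on $P_d$ satisfy
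\begin{equation}
d\,\min w_i\le\Lambda\le\tfrac12d(d+3)\max w_i .
\label{eq:range}
\end{equation}

We use the nine modes with $d=1,2$. The three dipole modes are $f=x_i$, with $\Lambda=w_i$. The three scissors modes are $f=x_ix_j$, with $\Lambda=w_i+w_j$. The three shape modes, labeled by $\nu$, are
\begin{equation}
f=\sum_ia_ix_i^2-\frac1\Lambda,\qquad a_i=\frac{w_i}{\Lambda-2w_i},
\label{eq:shape}
\end{equation}
where $\Lambda=\Lambda_\nu$ is a root of $\sum_ia_i=1$. For these modes $\Lambda a_i=w_i(1+2a_i)$, and we define $Z_\nu=\sum_ia_i^2/w_i$.

We call a trap \emph{admissible} if
\begin{equation}
w_1<w_2<w_3<2w_1
\label{eq:adm}
\end{equation}
and the six eigenvalues with $d=2$ are simple in the spectrum of $L_0$. This is a condition on the measured trap frequencies only. By Eq.~\ref{eq:range}, the dipoles are then the three lowest nonconstant modes.

Almost all triples that satisfy Eq.~\ref{eq:adm} are admissible. The roots $\Lambda_\nu$ interlace with the $2w_i$, so they are distinct, and one of them equals $w_i+w_j$ only if $5w_k=2(w_i+w_j)$, with $k$ the third index. A coincidence with a higher degree requires $d\le9$ and the vanishing of a resultant, which is a polynomial in the $w_i$. At the isotropic point only the resultant for $d=5$ vanishes, because the breathing mode meets the $\ell=5$ multiplet. The quadrupolar deformation $w_i\propto(1+\delta,1+\delta,1-2\delta)$ leaves the former unchanged to first order and shifts the latter in proportion to $3m_z^2-30\neq0$. The constant of proportionality is not zero, since $(x_1+ix_2)^5$ has eigenvalue $5w_1$. Hence none of the resultants vanishes identically.

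The operator $L$ degenerates on a boundary that moves with $\epsilon$, so perturbation theory needs a justification. By the Morse lemma there are coordinates, agreeing with ours to first order, in which $V$ is exactly quadratic. In them the rescaled cloud is fixed, and the form and the norm differ from those of $L_0$ by factors $1+O(\epsilon)$. By the min-max principle the eigenvalues of $L$ converge, with multiplicity, to those of $L_0$.

Back in normal coordinates, each $L_n$ has polynomial coefficients and parity $(-1)^n$ under $x\to-x$. For a simple eigenvalue, $L_0-\Lambda$ is invertible on the polynomials orthogonal to $f$. The Rayleigh-Schr\"odinger recursion thus has polynomial solutions, and the odd corrections to $\Lambda$ vanish. Polynomials belong to the domain of $L$, because $\mu-V$ is zero at the edge. The solution truncated at third order satisfies Eq.~\ref{eq:modes} up to $O(\epsilon^4)$. The spectral theorem then shows that the exact mode tends to $f$ and that
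\begin{align}
\omega^2&=\Lambda+\beta\mu+O(\mu^2),\nonumber\\
\beta&=\frac{2\langle fL_2f\rangle-2\langle fL_1(L_0-\Lambda)^{-1}L_1f\rangle}{\langle f^2\rangle}.
\label{eq:beta}
\end{align}

The slopes $\beta$ are our observables. The terms of $V$ beyond the quartic ones do not enter them. The second term in Eq.~\ref{eq:beta} is a quadratic form in $V_3$ whose coefficients depend only on the $w_i$. We write $\doteq$ for equality up to such a form, and we control these forms in the next section.

Each $f$ is even or odd in each coordinate. The only parts of $V_4$ and $L_R$ that contribute are therefore
\[
\sum_iq_ix_i^4+\sum_{i<j}q_{ij}x_i^2x_j^2
\qquad{\rm and}\qquad\sum_{i<j}K_{ij}B_{ij},
\]
where, writing $(x,y)$ for $(x_1,x_2)$,
\begin{align}
3B_{12}={}&-\rho\,(x^2\partial_y^2+y^2\partial_x^2-2xy\partial_x\partial_y-2x\partial_x-2y\partial_y)\nonumber\\
&+(w_2-w_1)\,xy\,(x\partial_y-y\partial_x).
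\end{align}
It is convenient to introduce
\begin{equation}
s_{ij}=q_{ij}+\tfrac16(w_i+w_j)K_{ij}.
\label{eq:s}
\end{equation}

Take first a dipole or a scissors mode. By Eq.~\ref{eq:moments}, the quantity $(2d+5)\langle Ff^2\rangle/\langle f^2\rangle$ equals $1$ for $F=\rho$. For $F=u_i^2$ it equals $3$ if $x_i$ is a factor of $f$, and $1$ otherwise. The last term of $L_2$ then contributes $-16\Lambda/7c^2$ to a dipole slope $\beta_i$ and $-20\Lambda/9c^2$ to a scissors slope $\beta_{ij}$. These are special relativistic shifts, which we remove by defining
\begin{align}
b_i&=7\beta_i+16w_i/c^2,\nonumber\\
t_{ij}&=9\beta_{ij}+20(w_i+w_j)/c^2-b_i-b_j .
\label{eq:bt}
\end{align}
For these modes $\nabla\cdot V_4\nabla f=\nabla V_4\cdot\nabla f$. The operator $B_{12}$ annihilates constants, commutes with multiplication by $x_3$, and gives
\begin{align*}
3B_{12}\,x&=[2\rho+(w_1-w_2)y^2]\,x,\\
3B_{12}\,xy&=[6\rho+(w_2-w_1)(x^2-y^2)]\,xy .
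\end{align*}
Taking the averages we obtain
\begin{align}
b_i&\doteq\frac{24q_i}{w_i}+4\sum_{j\ne i}\frac{s_{ij}}{w_j},\label{eq:dip}\\
t_{ij}&\doteq\frac{8(w_i+w_j)}{w_iw_j}\,s_{ij}-4K_{ij}.\label{eq:sci}
\end{align}

For a shape mode we define $[F]=\frac{35}{4}\Lambda\langle fF\rangle$. Equations \ref{eq:moments} and \ref{eq:shape}, together with $\sum_ia_i/w_i=5/\Lambda$, give for $i\ne j$
\begin{gather*}
[1]=0,\qquad[u_i^2]=a_i,\qquad[f]=Z,\\
[u_i^4]=\frac{2a_i}{3},\qquad[u_i^2u_j^2]=\frac{a_i+a_j}{9},\\
[\rho u_i^2]=\frac{2a_i-1}{18},\qquad[\rho f]=\frac Z9+\frac{2}{9\Lambda}.
\end{gather*}
Since $9Z\beta\doteq18[L_2f]$, the special relativistic shift is removed in
\begin{equation}
b_\nu=9\beta_\nu+\left(20\Lambda_\nu+4/Z_\nu\right)/c^2 .
\label{eq:bnu}
\end{equation}
The remaining operators act as
\begin{align*}
\nabla\cdot x^4\nabla f={}&(2+8a_1)x^4,\\
\nabla\cdot x^2y^2\nabla f={}&(2+4a_1+4a_2)x^2y^2,\\
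\tfrac32B_{12}f={}&\rho\left\{(2a_1-a_2)x^2+(2a_2-a_1)y^2\right\}\\
&+(w_2-w_1)(a_2-a_1)x^2y^2 .
\end{align*}
Let $T_{ij}=4(a_i+a_j)(1+2a_i+2a_j)/(w_iw_j)$, so that $T_{12}=18[\nabla\cdot x^2y^2\nabla f]$. Then
\begin{align*}
18[B_{12}f]={}&\frac{2}{3w_1}\left(2a_1^2+2a_2^2-2a_1a_2+a_2-2a_1\right)\\
&+(1\leftrightarrow2)\\
={}&\frac{w_1+w_2}{6}\,T_{12}-\frac{4\Lambda a_1a_2}{w_1w_2},
\end{align*}
where the last step uses $1+2a_i=\Lambda a_i/w_i$. Collecting the terms,
\begin{align}
Z_\nu b_\nu\doteq{}&\sum_i\frac{24q_i}{w_i^2}\,a_i(1+4a_i)\nonumber\\
&+\sum_{i<j}\left(T_{ij}s_{ij}-\frac{4\Lambda_\nu a_ia_j}{w_iw_j}K_{ij}\right).
\label{eq:sha}
\end{align}

Anti-de Sitter space with $U=0$ provides a check. There $w_i=w$, $K_{ij}=w/c^2$ and, without the $\hbar^2$ term, $V=\frac12c^2\tan^2(\sqrt w\,|x|/c)$, so $V_4=w^2|x|^4/3c^2$. The dipoles are degenerate, but symmetry prevents them from mixing. Equation \ref{eq:dip} gives $b_i=16w/c^2$, that is, $\beta_i=0$. This is the required value, since the isometries of that space-time make any cloud oscillate at the frequency $\sqrt w$.

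The interaction is essential in Eqs.~\ref{eq:sci} and \ref{eq:sha}. For a single atom in a nonresonant trap, $K_{12}$ shifts a level by $K_{12}(x^2p_y^2+y^2p_x^2)/6m$, averaged over the oscillator state, plus a constant common to all levels. By the virial theorem this average equals that of $mK_{12}(w_1+w_2)x^2y^2/6$. At this order the transition frequencies of an atom contain only the combination $s_{ij}$, in which curvature and anharmonicity cannot be separated. The modes of the condensate contain $K_{ij}$ on its own.

\section{Curvature from the mode frequencies}

We now eliminate the trap. Solving Eqs.~\ref{eq:dip} and \ref{eq:sci} for $q_i$ and $s_{ij}$ and substituting in Eq.~\ref{eq:sha}, we find
\begin{align}
Z_\nu b_\nu\doteq{}&\sum_i\frac{a_i(1+4a_i)}{w_i}\,b_i
-\sum_{i<j}\frac{4\Lambda_\nu a_ia_j}{w_iw_j}K_{ij}\nonumber\\
&-\sum_{i<j}\frac{(a_i-a_j)^2}{w_i+w_j}\,(t_{ij}+4K_{ij}).
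\label{eq:elim}
\end{align}
These are three equations for the three curvatures. To solve them, note that the vectors with components $a_i/\sqrt{Z_\nu w_i}$ are the orthonormal eigenvectors of the matrix $J_{ij}=\sqrt{w_iw_j}\,(2\delta_{ij}+1)$, with eigenvalues $\Lambda_\nu$. Therefore
\[
\Gamma^{(n)}_{ij}\equiv\sum_\nu\frac{\Lambda_\nu^n\,a_ia_j}{Z_\nu}=\sqrt{w_iw_j}\,(J^n)_{ij}.
\]
With $\tau=\sum_i1/w_i$, the cases that we need are
\begin{gather*}
\Gamma^{(1)}_{ij}=w_iw_j(2\delta_{ij}+1),\qquad
\Gamma^{(0)}_{ij}=w_i\delta_{ij},\\
\Gamma^{(-1)}_{ij}=\frac{\delta_{ij}}{2}-\frac1{10},\\
\Gamma^{(-2)}_{ij}=\frac{\delta_{ij}}{4w_i}-\frac1{20w_i}-\frac1{20w_j}+\frac{\tau}{100}.
\end{gather*}
We write $a_i(1+4a_i)=\sum_ja_ia_j+4a_i^2$, multiply Eq.~\ref{eq:elim} by $\Lambda_\nu^n/Z_\nu$ and sum over $\nu$. For $n=0,-1,-2$ this gives the three sum rules
\begin{gather}
Q_0\doteq\sum_{i<j}K_{ij},\qquad
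Q_1\doteq\sum_{i<j}\frac{K_{ij}}{w_i+w_j},\nonumber\\
Q_2\doteq\sum_{i<j}\frac{K_{ij}}{w_iw_j},
\label{eq:sum}
\end{gather}
whose left sides are the measured quantities
\begin{align}
8Q_0&=5\sum_ib_i-\sum_{i<j}t_{ij}-\sum_\nu b_\nu,\nonumber\\
4Q_1&=\frac95\sum_i\frac{b_i}{w_i}-\sum_{i<j}\frac{t_{ij}}{w_i+w_j}-\sum_\nu\frac{b_\nu}{\Lambda_\nu},\label{eq:Q}\\
\frac35Q_2&=\sum_i\frac{35+\tau w_i}{50w_i^2}\,b_i-\sum_{i<j}\frac{t_{ij}}{4w_iw_j}-\sum_\nu\frac{b_\nu}{\Lambda_\nu^2}.\nonumber
\end{align}
For $\{i,j,k\}=\{1,2,3\}$ we define
\begin{align}
\hat K_{ij}={}&\frac{w_i+w_j}{(w_k-w_i)(w_k-w_j)}\Big\{(w_k+w_i)(w_k+w_j)Q_1\nonumber\\
&\qquad\qquad-w_kQ_0-w_1w_2w_3Q_2\Big\}.
\label{eq:Khat}
\end{align}
When Eq.~\ref{eq:sum} is inserted, $K_{ik}$ and $K_{jk}$ cancel inside the braces, and the coefficient of $K_{ij}$ is the inverse of the prefactor. Hence $\hat K_{ij}\doteq K_{ij}$.

It remains to exclude that a nonzero $\hat K_{ij}$ comes from the ten unknown coefficients of $V_3$. For this we use the number of atoms. In the Morse coordinates, Eq.~\ref{eq:N} has the expansion
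\begin{equation}
N=N_0\,\mu^{5/2}\left(1+\eta\mu+O(\mu^2)\right).
\end{equation}
The integrand of Eq.~\ref{eq:N} vanishes at the edge, so the motion of the edge does not contribute to the terms linear in $V_4$ and in the curvature. Using $\langle\rho\rangle=1/5$ and $\langle\rho u_i^2\rangle=1/35$,
\begin{align*}
\eta-c^{-2}&\doteq-10\left\langle V_4+\tfrac16\rho R_{kl}x^kx^l\right\rangle\\
&=-\frac27\Big(\sum_i\frac{3q_i}{w_i^2}+\sum_{i<j}\frac{s_{ij}}{w_iw_j}\Big).
\end{align*}
Comparison with Eq.~\ref{eq:dip} shows that the measurable quantity
\begin{equation}
{\cal D}=-28\left(\eta-c^{-2}\right)-\sum_i\frac{b_i}{w_i}
\label{eq:D}
\end{equation}
satisfies ${\cal D}\doteq0$. It is a quadratic form in $V_3$ alone, and we now prove that it is positive definite.

Since the form depends only on the $w_i$, we may evaluate it for flat $h$, $c=\infty$ and $V=V_2+V_3$. Let $\Omega$ be the rescaled cloud, $I=\int_\Omega(\rho-\epsilon V_3)$, and $(\cdot,\cdot)$ the scalar product of $L^2(\Omega)$. Let $X_i$ and $Y_i$ be $x_i$ and $\partial_iV_3$ with their means over $\Omega$ subtracted. The function $LX_i=w_ix_i+\epsilon\partial_iV_3$ has zero mean, so that
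\[
(L-w_i)X_i=\epsilon Y_i,\qquad(X_i,LX_i)=I .
\]
Expanding $X_i$ in the exact normalized modes $\theta_n$ gives
\[
\frac{I}{\|X_i\|^2}-\omega_i^2
=\epsilon^2\sum_n\frac{\omega_n^2-\omega_i^2}{(\omega_n^2-w_i)^2}\,\frac{(\theta_n,Y_i)^2}{\|X_i\|^2},
\]
where $\omega_i$ is the frequency of the $i$th dipole, and the sum omits this dipole and the constant mode.

As $\epsilon\to0$, $Y_i$ tends to an element of $P_2$. The other two dipoles thus contribute $o(\epsilon^2)$. All the remaining terms are nonnegative for small $\epsilon$, by Eqs.~\ref{eq:range} and \ref{eq:adm}. We keep the six with $d=2$, whose limiting eigenvalues are at most $5w_3$. With $\langle x_i^2\rangle=1/(5w_i)$ we get
\begin{equation}
\omega_i^2\le\frac{I}{\|X_i\|^2}-\epsilon^2\frac{w_i}{w_3}\langle Y_i^2\rangle+o(\epsilon^2),
\label{eq:ray}
\end{equation}
where $\langle Y_i^2\rangle$ is the variance of $\partial_iV_3$ over the unperturbed cloud.

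Next we compare $\Omega$ with a ball, in the spirit of Weinberger's bound for the free membrane \cite{Weinberger}. A rescaling of the axes that preserves the volume $|\Omega|$ leaves $\prod_i\|X_i\|^2$ unchanged, and it can make the three factors equal. Among sets of a given volume, the ball minimizes $\sum_i\|X_i\|^2$. It follows that $|\Omega|^{-5}\prod_i\|X_i\|^2$ is smallest for ellipsoids aligned with the axes, such as the cloud at $\epsilon=0$.

Before rescaling, the volume is the derivative of $\int(\mu-V)$ with respect to $\mu$. To first order we then have $I\propto1+\eta\mu$ and $|\Omega|\propto1+\frac75\eta\mu$, so $I^3/|\Omega|^5\propto1-4\eta\mu$. The product of the three inequalities in Eq.~\ref{eq:ray} becomes
\[
\prod_i\frac{\omega_i^2}{w_i}\le1-4\eta\mu-\frac{2\mu}{w_3}\sum_i\langle Y_i^2\rangle+o(\mu).
\]
The left side is $1+\frac17\mu\sum_ib_i/w_i+O(\mu^2)$, and so
\begin{equation}
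{\cal D}\ge\frac{14}{w_3}\sum_i\langle Y_i^2\rangle .
\label{eq:pos}
\end{equation}
The right side vanishes only if each homogeneous quadratic $\partial_iV_3$ is constant, which means $V_3=0$. Thus ${\cal D}$ is positive definite, and it bounds the three quadratic forms $\hat K_{ij}-K_{ij}$ up to a constant.

We have arrived at our main result. \emph{In any static space-time and for any smooth admissible trap, the quantities in Eqs.~\ref{eq:Khat} and \ref{eq:D} satisfy ${\cal D}\ge0$ and}
\begin{equation}
\big|\hat K_{ij}-K_{ij}\big|\le C\,w_3\,{\cal D},
\label{eq:main}
\end{equation}
\emph{where $C$ depends only on the ratios of the trap frequencies. Moreover ${\cal D}=0$ if and only if $V_3=0$, and in that case $\hat K_{ij}=K_{ij}$ exactly.}

The best $C$ is the maximum of $|\hat K_{ij}-K_{ij}|/(w_3{\cal D})$ over nonzero cubics and pairs $i<j$. By Eqs.~\ref{eq:N} and \ref{eq:beta}, finding it is a $10\times10$ generalized eigenvalue problem. Both the estimate and its error bound therefore come from the data. Neither needs $\lambda$, the absolute number of atoms, or any assumed symmetry of the trap.

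This answers the question of Ref.~\cite{MG} for static fields. If $h$ is flat in a region, Eq.~\ref{eq:GP} is locally a by-hand model for every trap. If $h$ is curved at some point, choose axes there with $K_{12}\ne0$, and use Eq.~\ref{eq:V} to choose an admissible trap with $V_3=0$. Its data have ${\cal D}=0$ and $\hat K_{12}\neq0$. Every by-hand model with a smooth potential and the same trap frequencies obeys $|\hat K_{12}|\le Cw_3{\cal D}$, so none of them reproduces these data. By continuity the violation survives small changes of the trap and of its first four derivatives. A condensate can thus distinguish a static gravitational field from an unknown external potential if and only if the optical metric is curved.

The measurement also gives the curvature of space-time itself. The Weyl tensor is conformally invariant, so at the center of the trap it can be computed from the metric $-c^2dt^2+h$. Its magnetic part vanishes and its electric part is half the traceless Ricci tensor of $h$, which gives
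\begin{equation}
{\cal E}_{kk}=\tfrac16\left(K_{ik}+K_{jk}-2K_{ij}\right).
\label{eq:Weyl}
\end{equation}
One orientation of the trap and its rotations by $45^\circ$ about each of the three axes determine all the components. In vacuum this is the full Riemann tensor. For the weak-field metric of Ref.~\cite{MG}, with potentials $\psi$ and $\phi$, ${\cal E}_{ij}$ is the traceless part of $\frac12\partial_i\partial_j(\psi+\phi)$. The Newtonian force contains only $\psi$, so a comparison with a gradiometer would test the relation $\phi=\psi$ of general relativity.

To find the size of the effect, consider a trap at rest at the Schwarzschild radial coordinate $r$ outside a mass $M$, with proper acceleration $g$. In a static vacuum the scalar curvature of $h$ is $-6g^2/c^4$, and Eq.~\ref{eq:Weyl} gives $K_{ij}=-2{\cal E}_{kk}-g^2/c^4$. For horizontal and vertical planes,
\begin{equation}
K_{\rm hor}=\frac{4GM}{c^2r^3}-\frac{g^2}{c^4},\qquad
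K_{\rm ver}=-\frac{2GM}{c^2r^3}-\frac{g^2}{c^4}.
\end{equation}
A cloud of radius $r_c$ has relative frequency shifts of order $Kr_c^2$. On Earth $K_{\rm hor}\simeq7\times10^{-23}\,{\rm m}^{-2}$ and $g^2/c^4\simeq10^{-32}\,{\rm m}^{-2}$. Even for $r_c=1$~m the signal is at least six orders of magnitude below the estimate $gz/c^2\simeq10^{-16}$ of Ref.~\cite{MG}. It is also far below the quantum pressure, thermal and beyond-mean-field corrections of existing condensates, which we have not included. The result establishes what can be measured in principle, and it is not a proposal for a terrestrial experiment.

To summarize, a static gravitational field differs from an external potential only through its optical metric, and the difference begins at second order in the size of the condensate. At that order the dipole, scissors and shape modes separate the curvature from an unknown trap, and the number of atoms bounds the only remaining error. This gives a signature of space-time curvature that holds at any field strength and that no trapping potential in flat space-time can reproduce.

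\end{document}
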